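\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\zbar}{\ovl z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\title{Real Connectedness Loci are not Path Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
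\maketitle

\begin{center}
A path with dimensions to spare\\
Set out to go any old where;\\
\quad But each gate that it tried\\
\quad Had a fork just inside,\\
So it stayed, and it's still standing there.
\end{center}

\section{Introduction}

Let $\cR_d^\pm$ be the space of polynomials $\pm z^d+a_{d-2}z^{d-2}+\dots+a_0$ with real coefficients. Its \emph{connectedness locus} consists of the maps with connected Julia set. For $d=2$ this is an interval. For $d=3$ it is the planar set in which Milnor \cite{M1} found tricorns: when a critical point comes back near its own complex conjugate, the return map is best viewed as antiholomorphic. We also consider the space $\cA_d$ of all antipolynomials $\zbar^d+a_{d-2}\zbar^{d-2}+\dots+a_0$ with complex coefficients. These spaces have real dimensions $d-1$ and $2d-2$. The multicorn is the connectedness locus of the slice $\zbar^d+c$ of $\cA_d$.

Hubbard and Schleicher \cite{HS} proved that multicorns are not path connected. One might suspect that this is an accident of dimension two: a $\sin 1/x$-structure blocks a path in a plane, but with more parameters there could be a way around it. We show that the obstruction survives in the full parameter spaces of every degree, and that it can block all directions at once.

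\medskip
\emph{Overview of Paper and Results}.
Let $d\ge3$, and let $\cC$ be the connectedness locus of $\cR_d^+$, $\cR_d^-$ or $\cA_d$. We prove two main results.
\begin{itemize}
\item \emph{The locus $\cC$ has continuum many path components, and infinitely many of them contain hyperbolic components} (Theorem~\ref{Thm:Main}).
\item \emph{In $\cA_d$, and in $\cR_d^\pm$ for odd $d$, a generic limit of Misiurewicz maps lies on no non-constant path in $\cC$} (Theorem~\ref{Thm:Generic}). The same holds for a dense set of the Misiurewicz maps themselves. Here we mean the simple Misiurewicz maps of Definition~\ref{Def:Mis}, and in the real case only those without real critical points.
\end{itemize}
The real loci are nevertheless connected (Proposition~\ref{Prop:Connected}).

Section~\ref{Sec:Mis} collects facts about rays and Misiurewicz maps. In Section~\ref{Sec:Par} we define traps for a critical value, and show that a path can release the critical value only if some filled Julia set along the way contains an analytic arc in a prescribed place. Section~\ref{Sec:Trees} provides maps with suitable branch points. In Section~\ref{Sec:Traps} we use them to trap all critical values simultaneously, except for the real one that is unavoidable in even degree. The main theorems follow in Section~\ref{Sec:Main}, and Section~\ref{Sec:Further} contains complements.

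\medskip
\emph{Relations to Earlier Work}.
Inou and Mukherjee strengthened \cite{HS} by showing that all umbilical cords of multicorns wiggle, apart from the real ones and their rotates \cite{IM1}. They also proved wiggling in the tricorn-like sets of real cubics \cite{IM2}, so the bare failure of path connectivity for $\cR_3^\pm$ should be credited to them. Failure of local connectivity for cubics goes back to Lavaurs \cite{La}; see also \cite{EY}. All earlier results on paths that we know of concern two real parameters, and one critical orbit up to symmetry.

Three ideas below come from \cite{HS}: Ecalle heights and their preservation in transit, the fixed point index estimate for perturbed parabolic points, and the incompatibility of analytic arcs with branching. Our Proposition~\ref{Prop:Locked} is related in spirit to the compactness of primitive renormalization loci \cite{IK}.

\medskip
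\emph{What Changes in Higher Degree?}
Parameter rays no longer separate parameter space, and there is no list of parabolic arcs that a path has to cross. More seriously, the other critical points can move. They might join a parabolic basin and change its type, or destroy the periodic points on which an obstruction was built. We therefore trap all of them together, so that each trap protects the others. A real critical point cannot be trapped in this way, so in even degree the construction has to persist wherever that point goes.

\section{Antiholomorphic Dynamics and Misiurewicz Maps}
\label{Sec:Mis}

Fix $d\ge 3$. Let $\cF$ be one of the three families, and let $\cC$ be its connectedness locus. For even $d$ the two real families are conjugate by $z\mapsto-z$; we then use $\cR_d^+$ and speak of the \emph{even real case}.

We replace a real polynomial $f$ by the antipolynomial $g(z)=f(\zbar)$. The two maps have the same second iterate, the same critical values and the same filled Julia set. In the real families, all choices are understood to be symmetric under complex conjugation.

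We write $g^n$ for iterates, $K$ and $J$ for the filled Julia set and the Julia set, and $P$ for the postcritical set. The Green function $\cG$ satisfies $\cG\circ g=d\,\cG$ and is jointly continuous in the map and the point. The dynamic ray $R(\theta)$ maps to $R(\tau\theta)$, where $\tau\theta=-d\theta$, or $\tau\theta=-d\theta+1/2$ in $\cR_d^-$.

A rational ray is \emph{stable} if it meets no precritical point, and lands at a point whose orbit avoids the critical points and ends on a repelling cycle. We use the following standard facts, applied to $g^2$; see \cite{DH}, \cite[Appendix~B]{GM} and \cite[\S18]{M2}.
\begin{itemize}
\item[(R1)] Stability is an open condition, and closures of stable rays move continuously. Whether two stable rays land together is locally constant.
\item[(R2)] If $R(\tau\theta)$ is stable and its closure contains no critical value, then $R(\theta)$ is stable.
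\item[(R3)] For $g\in\cC$, every periodic ray lands on a repelling or parabolic cycle. Finitely many rays land on that cycle, and they all have the same period under $\tau^2$, which we call its \emph{ray period}.
\end{itemize}

A \emph{leaf} is the union of two rays and their common landing point, its \emph{vertex}. The two complementary components of a leaf are \emph{sectors}, and the open region between two disjoint leaves is a \emph{strip}. The \emph{trace} of a set is its intersection with $K$. A simple arc in $K$ can cross a leaf only at the vertex, hence only once. Leaves, sectors and strips keep their names when the map varies and the angles stay fixed.

\begin{definition}[Simple Misiurewicz Maps]
\label{Def:Mis}
A map $g\in\cF$ is a \emph{simple Misiurewicz map} if its critical points are simple, strictly preperiodic and not in $P$, and if $J$ is not an arc.
\end{definition}

For such a map, $J=K$ is a dendrite and the landing point of a ray depends continuously on its angle. The number of rays at a point $z$ equals the number of components of $J\setminus\{z\}$. By expansion, precritical points are dense on every arc in $J$. Given a point of $J$, any open set that meets $J$ contains $n$-th preimages of it for all large $n$.

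If the closure of a sector or strip avoids $P$, then all inverse branches of all iterates are defined on this closure. The images are again sectors or strips; we call them \emph{pullbacks}. Their angular widths, and hence the diameters of their traces, tend to $0$ with the number of iterations.

Let $g_0$ be a simple Misiurewicz map. For $g$ near $g_0$, denote the critical points by $\omega_j(g)$ and the critical values by $v_j(g)$. Let $w_j(g)$ be the continuation of $v_j(g_0)$ as a preperiodic point.

\begin{lemma}[Transversality]
\label{Lem:Trans}
The map $\Xi(g)=(v_j(g)-w_j(g))_j$ is a local diffeomorphism at $g_0$. Its target is $\C^{d-1}$ for $\cA_d$. For the real families, it is the subspace on which conjugate critical points have conjugate coordinates.
\end{lemma}
\begin{proof}
In the space of monic centered complex polynomials, the corresponding map is a local biholomorphism at every polynomial whose critical points are simple, strictly preperiodic and not postcritical \cite{vS,Le}. This applies to $g_0^2$, whose critical values are the $v_j$ and the $g_0(v_j)$.

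A tangent vector to $\cA_d$ in the kernel of $D\Xi$ annihilates both $v_j-w_j$ and $g(v_j)-g(w_j)$. It therefore induces the zero variation of $g^2$. Write $g(z)=p(\zbar)$, so that $g^2=p\circ p^*$, where $p^*$ has the conjugate coefficients. Then
\[
\dot p\circ p^*+(p'\circ p^*)\,\dot p^*=0.
\]
The first term has degree at most $d(d-2)$. The second has degree at least $d(d-1)$ unless $\dot p=0$. Hence $D\Xi$ is injective, and so it is an isomorphism. After a rotation, the same holds for leading coefficient $-1$. Finally, $\Xi$ is equivariant under complex conjugation, which gives the real cases.
\end{proof}

Choose an even $a>0$ such that each $q_j=g_0^a(v_j)$ is fixed by $g_0^a$, and choose small disks $D_j$ around the $q_j$. For $M\ge1$, let $\psi_{j,M}^g\colon D_j\to\C$ be the branch of $g^{-Ma}$ that sends the continuation of $q_j$ to $w_j(g)$. These branches exist for all $g$ in a neighborhood of $g_0$ independent of $M$, and they converge uniformly to $w_j(g)$ as $M\to\infty$.

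\begin{lemma}[Placing the Critical Values]
\label{Lem:Place}
Let $u_j(g)\in D_j$ depend continuously on $g$ near $g_0$. For large $M$ there are maps $g\in\cF$, tending to $g_0$ as $M\to\infty$, such that $v_j(g)=\psi^g_{j,M}(u_j(g))$ for all $j$.
\end{lemma}
\begin{proof}
The differences of the two sides converge uniformly to $\Xi$, which has local degree $\pm1$ at $g_0$.
\end{proof}

\section{Parabolic Perturbations}
\label{Sec:Par}

\begin{definition}[Trap]
A \emph{trap} for $g\in\cC$ consists of an odd integer $k$, a sector $V$ and a strip $U$, both bounded by stable rays, with the following properties: $\ovl U\subset V$, the map $g^{k-1}$ is injective on $U$, and $G=g^k\colon U\to V$ is proper of degree two. We denote its critical value by $v$.
\end{definition}

Let $\ell_0=\partial V$, and let $\ell_1$ be the side of $U$ that separates $U$ from $\ell_0$. A point is \emph{behind} a leaf in $V$ if this leaf separates it from $\ell_0$.

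We define further leaves inductively. Every map with this trap is called $0$-deep. For $n\ge1$, the map is \emph{$n$-deep} if it is $(n-1)$-deep and $v$ is behind $\ell_n$. In that case $G\colon\ovl U\to\ovl V$ has an inverse branch $H$ on the closed strip between $\ell_0$ and $\ell_n$, with $H(\ell_0)=\ell_1$. We put $\ell_{n+1}=H(\ell_n)$; this leaf lies behind $\ell_n$. Being $n$-deep is an open condition, and under it $\ell_{n+1}$ moves continuously.

Let $y_n$ be the vertex of $\ell_n$, and let $\Sigma_n$ be the closed strip between $\ell_n$ and $\ell_{n+1}$. Then $H(\Sigma_{n-1})=\Sigma_n\subset\ovl U$ for $n\ge1$, while $\Sigma_0\cap U=\emptyset$. We call the map \emph{locked} if it is $n$-deep for all $n$. In particular,
\begin{equation}
\label{Eq:Locked}
\text{if $v$ is behind $\ell_1$ and $v\notin\ovl U$, then the map is locked.}
\end{equation}

\begin{lemma}[Basins in a Trap]
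\label{Lem:Basins}
Let $x$ be an attracting or parabolic fixed point of $G^2$ with $x,G(x)\in U$, and let $A$ be a component of its immediate basin. Then the $G$-orbit of $A$ lies in $U$ and contains $v$.
\end{lemma}
\begin{proof}
Bounded Fatou components do not meet $\partial U$. Each $G^n(A)$ has $x$ or $G(x)$ in its closure, so it lies in $U$. The $g$-orbit of $A$ contains a critical point of $g$. The only critical point in $U\cup g(U)\cup\dots\cup g^{k-1}(U)$ lies in the last of these sets, and its image is $v$.
\end{proof}

Suppose that $G(x)=x$ and that $x$ is parabolic for $G^2$, with one petal. Put $\kappa(\zeta)=\ovl\zeta+1/2$. By \cite[Lemma~2.3]{HS}, the attracting Fatou coordinate $\Phi$ on the basin and the repelling Fatou parametrization $\Psi\colon\C\to\C$ can be normalized so that
\[
\Phi\circ G=\kappa\circ\Phi,\qquad G\circ\Psi=\Psi\circ\kappa .
\]
The map $\Psi$ sends a left half plane univalently onto a repelling petal. We need the basic theorem of parabolic implosion \cite{La,D,Sh}, in the following form.

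\begin{theorem}[Lavaurs]
\label{Thm:Lavaurs}
Let $F_i\to G^2$ be polynomials of the same degree. Suppose that $F_i$ has a fixed point $x_i\to x$ with multiplier $e^{2\pi i\alpha_i}$, and that $N_i\to+\infty$ are integers such that $N_i-1/\alpha_i$ converges. Then there is a $\sigma\in\C$ such that, for every integer $p$,
\[
F_i^{N_i-p}\to\Psi\circ(\Phi+\sigma-p)
\]
locally uniformly on the basin of $x$.\qed
\end{theorem}

An \emph{analytic arc} is a compact simple arc with a regular real analytic parametrization that extends past both endpoints.

\begin{proposition}[Escape Requires an Analytic Arc]
\label{Prop:Escape}
Let $(g_t)_{t\in[0,1]}$ be a path in $\cC$, all of whose maps have a trap with the same $k$ and the same angles. Suppose that $g_0$ is locked and $g_1$ is not. Then for some $t$, the filled Julia set of $g_t$ contains an analytic arc from $y_0$ to $y_1$.
\end{proposition}
\begin{proof}
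\emph{Step 1: the leaves are crossed one at a time.}
Suppose that $g_t$ is $(n-1)$-deep and $v=y_n$. We claim that at no nearby time is the map $n$-deep with $v$ on or behind $\ell_{n+1}$. Otherwise, the straight segment from $y_n$ to $v$ would meet $\ell_{n+1}$, so its image under $G$ would meet $\ell_n$. But as the time tends to $t$, this image shrinks to $y_{n-1}\notin\ell_n$. This proves the claim.

For large $n$, let $t_n$ be the first time at which the map is not $n$-deep. Let $m\le n$ be the least index for which $g_{t_n}$ is not $m$-deep. Since $v\in K$, we have $v=y_m$ at time $t_n$. By the claim, the maps just before $t_n$ are not $(m+1)$-deep. Hence $m=n$ and $t_{n+1}<t_n$. The map at the limit time $t_*=\lim t_n$ is therefore locked.

By the claim again, there is a last time $s_n\in[t_{n+1},t_n)$ at which $v$ is on or behind $\ell_{n+1}$. On $[s_n,t_n)$ the map is $n$-deep and $v\in\Sigma_n$. Moreover, $v(s_n)=y_{n+1}$ and $v(t_n)=y_n$.

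\emph{Step 2: the limit of the strips.}
From now on, objects without a time or sequence index belong to $t_*$. Put $\Sigma_0^*=\Sigma_0\cap\{\cG\le1\}$ and $\Sigma_n^*=H^n(\Sigma_0^*)$. This is a closed Jordan domain that contains the trace of $\Sigma_n$.

The iterates of $H$ form a normal family on the interior of $\bigcup\Sigma_n$. Every limit sends escaping points into $J$, so it is constant. Thus the diameter of $\Sigma_n^*$ tends to $0$. The accumulation set of these domains is connected and consists of fixed points of $G$, so it is a single point $x\in J$. This point is behind all $\ell_n$. It lies in $U$, because $G(\partial U)=\ell_0$. Since $k$ is odd, the multiplier of $G^2$ at $x$ is $|\partial G/\partial\zbar|^2$, and it is at least $1$. In particular $v\ne x$, since the only preimage of $v$ in $U$ is critical.

Suppose that $x$ is repelling. Take a small disk around $x$ whose closure avoids $v$, and which the local inverse of $G_t$ maps into itself for all $t$ near $t_*$. For a fixed large $m$ and for such $t$, the disk contains $\Sigma_m^*(t)$ and $\Sigma_{m+1}^*(t)$, so $H_t$ equals the local inverse on $\Sigma_m^*(t)$. Consecutive domains are connected and intersect. By induction, the disk contains every $\Sigma_n^*(t)$ with $n\ge m$ that is defined. This contradicts $v(t_n)=y_n(t_n)$.

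So $x$ is parabolic with multiplier $1$. By Lemma~\ref{Lem:Basins}, $v$ is in its basin, and the number $q$ of attracting petals is at most $2$.

\emph{Step 3: the perturbed fixed points.}
Consider any sequence of maps $g_i$ at times in $[s_{n_i},t_{n_i})$, with $n_i\to\infty$. The map $G_i^2$ has $q+1$ fixed points near $x$, counted with multiplicity. The orbit of $v_i$ reaches $\Sigma_0$, so by Lemma~\ref{Lem:Basins} none of them is attracting or parabolic.

Their multipliers $\rho$ therefore tend to $1$ and satisfy $\Re\frac1{1-\rho}\le\frac12$. The sum of the indices $\frac1{1-\rho}$ tends to the fixed point index of $x$. Hence each index has bounded real part. A point fixed by $G_i$ would have a real multiplier $\rho>1$, and its index would tend to $-\infty$. So $G_i$ exchanges the $q+1$ points in pairs. It follows that $q=1$ and that the two multipliers are complex conjugate.

Write one of them as $e^{2\pi i\alpha_i}$ with $\alpha_i\to0$. The bound on the index says that $\Im(1/\alpha_i)$ is bounded. Choosing the right multiplier, we have $\Re(1/\alpha_i)\to+\infty$. After passing to a subsequence, Theorem~\ref{Thm:Lavaurs} gives integers $N_i$ with
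\[
G_i^{2N_i}\to L=\Psi\circ(\Phi+\sigma).
\]
The limit commutes with $G$. This gives $\Psi(\zeta+\sigma)=\Psi(\zeta+\ovl\sigma)$ for all $\zeta$, so $\sigma$ is real.

\emph{Step 4: the strips are traversed in one transit.}
Fix $m$ so large that all $\Sigma^*_n$ with $n\ge m-2$ lie in a small repelling petal. On these domains $H$ corresponds to $\kappa^{-1}$. Suppose that $G_i^{n_i-m}(v_i)$ converges to a point $y$; it lies in $K\cap\Sigma_m$. We claim that, along a subsequence, $n_i-2N_i$ is constant.

Let $O$ be a connected neighborhood of $\Sigma^*_{m-1}\cup\Sigma^*_m$ that is relatively compact in the strip between $\ell_{m-2}$ and $\ell_{m+2}$. Put $r_i=n_i-m-2$. For large $i$, the maps $H_i^{r_i}$ are defined and uniformly bounded on $O$. We may assume that they converge to a holomorphic or antiholomorphic map $\varphi$. We have $\varphi(y)=G^2(v)$ and $\varphi(G(y))=G^3(v)$, so $\varphi$ is not constant. Also $\cG\circ\varphi=0$. Hence $Q=\varphi(O)$ is a connected open subset of $K$, and so it lies in the basin of $x$.

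For $u\in O$ we obtain
\[
\cG(L(\varphi(u)))=\lim_i\, d^{\,k(2N_i-r_i)}\,\cG_i(u).
\]
Since $O$ contains escaping points, $2N_i-r_i$ is eventually constant or tends to $-\infty$.

In the second case, $L(Q)$ lies in the interior of $K$. Apply $\Phi+\sigma$ to a path in $Q$ from $G^2(v)$ to $G^3(v)$. This gives a path in $\Psi^{-1}(\operatorname{int}K)$ from some point to its image under $\kappa$. On the other hand, $\partial\Sigma_m^*$ contains a path from $y_{m+1}$ to $y_m$. This gives a path of the same kind in the complement of $\Psi^{-1}(\operatorname{int}K)$. Both sets are $\kappa$-invariant. So the two paths project to disjoint loops in the M\"obius band $\C/\kappa$, each homotopic to the core curve. This is impossible, because the core curve has self-intersection number $1$ modulo $2$. The claim follows.

\emph{Step 5: the arc.}
Let $c$ be the constant value of $n_i-m-2N_i$. For every large integer $p$,
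\[
H^{c+2p}(y)=\lim_i G_i^{2N_i-2p}(v_i)=\Psi(\Phi(v)+\sigma-p).
\]
Since $\sigma$ is real, the repelling Fatou coordinate of $y$ has imaginary part $\pm\Im\Phi(v)$. Apart from the sign, this value does not depend on the sequence chosen.

The curves $t\mapsto G_t^{n-m}(v(t))$, for $t\in[s_n,t_n]$, have a Hausdorff limit along a subsequence. It is a continuum in $K\cap\Sigma_m$ that contains $y_m$ and $y_{m+1}$. Each of its points is a point $y$ as in Step~4. In the repelling Fatou coordinate, this continuum thus lies in at most two horizontal lines, so it is a horizontal segment. Hence $K\cap\Sigma_m$ contains an analytic arc from $y_m$ to $y_{m+1}$. Its image under $G^m$ is the required arc.
\end{proof}

\section{Trees and Combinatorics}
\label{Sec:Trees}

To keep a trap locked we need a branch point, which will rule out analytic arcs. We also need more cycles of cut points than the critical orbits can disturb. Every sector that we choose from now on is bounded by \emph{consecutive} rays, so that no ray inside it lands at its vertex.

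\begin{definition}[Frame]
A \emph{frame} for a simple Misiurewicz map $g$ is a finite union $B$ of cycles of cut points of $J$, disjoint from $P$, with the following properties. We write $\cB=\bigcup_n g^{-n}(B)$.
\begin{itemize}
\item[(F1)] The cycles in $B$ have at least $d+1$ different ray periods.
\item[(F2)] Some $b\in B$ has at least three rays. Each sector at $b$ contains a sequence of leaves with vertices in $\cB$, whose angles tend to the two bounding angles. Each of these leaves is the pullback of the previous one by a fixed local inverse branch at $b$.
\item[(F3)] In the even real case, no ray landing on $B$ is fixed by $f$, and the $f$-orbit of each such ray stays in the upper half plane or stays in the lower one.
\end{itemize}
\end{definition}

No point of $\cB$ is precritical or postcritical. A frame involves only finitely many rays, apart from those obtained by pulling back in a linearizing neighborhood of $b$. By (R1), it is therefore still a frame for every nearby simple Misiurewicz map whose critical orbits avoid the continuation of $B$.

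\begin{definition}[Admissible Maps]
In $\cA_d$, every simple Misiurewicz map is \emph{admissible}. In $\cR_d^\pm$ with $d$ odd, we require in addition that no critical point is real. In the even real case, we require a frame and exactly one real critical point, whose image is the landing point of $R(1/2)$.

This one real critical point is called \emph{free}. In all cases, the remaining critical points and their critical values are called \emph{active}.
\end{definition}

\begin{lemma}[Cut Points]
\label{Lem:Cut}
Let $g$ be a simple Misiurewicz map. Let $T\subset J$ be a continuum that is forward invariant under $g$, or under $f$ in the real case. Then every arc in $T$ contains, in its interior, iterated preimages of periodic cut points of $T$ with arbitrarily large periods.

If moreover $b\in T\setminus P$ is a periodic branch point all of whose branches meet $T$, then $b$ and finitely many such cycles satisfy {\rm(F1)} and {\rm(F2)}.
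\end{lemma}
\begin{proof}
Call an arc in $T$ \emph{marked} if its endpoints are in $P$; there are finitely many marked arcs. On any arc, and for large $n$, there are at least two critical points of the $n$-th iterate. This iterate maps the subarc between two consecutive ones homeomorphically onto a marked arc. In particular, each marked arc has two disjoint subarcs with this property.

These relations define a finite directed graph on the marked arcs. Starting from the given arc, we can reach a marked arc $E$ in a terminal strongly connected component of the graph. Then $E$ has two disjoint subarcs that iterates map homeomorphically onto $E$. So $E$ contains infinitely many periodic points. This gives the first claim and (F1).

Take the local inverse at $b$ of an even iterate that fixes all rays at $b$. Each branch contains a short arc of $T$ that ends at $b$ and is mapped into itself by this inverse. Choose on it a point as in the first claim, with cycle outside $P$, and a leaf at this point that separates the ends of the arc. The successive pullbacks of the leaf are nested, and their vertices tend to $b$. So their angles tend to the angles bounding the branch, which is (F2).
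\end{proof}

\begin{lemma}[Existence of Admissible Maps]
\label{Lem:Exist}
Each of our families contains admissible maps. Each admissible map is a limit of hyperbolic maps in $\cC$.
\end{lemma}
\begin{proof}
We use critical portraits \cite{BFH,Po}. Let $I_1,\dots,I_{d-1}$ be disjoint closed arcs of length $1/d$ with strictly preperiodic endpoints. Then there is a unique monic centered polynomial with strictly preperiodic critical points for which these pairs of endpoints form a critical portrait. Each pair of rays lands at a critical point, and all critical points arise in this way. Two periodic rays land together exactly when they have the same itinerary with respect to the $I_j$ and the rest of the circle. By uniqueness, symmetric arcs give a real polynomial. After a rotation, all of this holds for leading coefficient $-1$.

\emph{The families $\cR_d^+$ and $\cA_d$.}
The angles fixed by $f$ cut the circle into $d-1$ gaps. In the gap $(0,\frac1{d-1})$ take
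\[
I_1=\Bigl[\frac1{d^2(d^2-1)},\ \frac1{d^2(d^2-1)}+\frac1d\Bigr].
\]
Translate $I_1$ by multiples of $\frac1{d-1}$ into the other gaps contained in $(0,\frac12)$, and add the mirror images. For even $d$, add the arc centered at $\frac12$; its endpoints map to $\frac12$.

All fixed rays land at one point. Each of the $d-1$ sectors there contains one critical point, and also its $f$-orbit, except that for even $d$ the real critical orbit ends at the common vertex. So the critical points are simple and not in $P$, and only the one belonging to the arc around $\frac12$ is real.

The angles $1/(d^3-1)$, $d/(d^3-1)$, $d^2/(d^3-1)$ form the only cycle of period three in $I_1$. So exactly these three rays land at some fixed point $b$ of $f$. Hence $J$ is not an arc, and we have a simple Misiurewicz map.

The first critical value has an orbit of three points, with angles $1/(d^3-d)$, $1/(d^2-1)$ and $d/(d^2-1)$. One of them lies in each sector at $b$. The tripod $T$ spanned by these points is $f$-invariant and lies in the open sector between $R(0)$ and $R(\frac1{d-1})$. Lemma~\ref{Lem:Cut} applied to $T$ gives a frame, which satisfies (F3).

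\emph{The family $\cR_d^-$, with $d$ odd.}
Here $f$ acts on angles by $\theta\mapsto d\theta+1/2$, and neither $0$ nor $1/2$ is fixed. Choose symmetric arcs $I_j$, nearly centered at the $d-1$ fixed angles, whose endpoints all become fixed after exactly the same number of steps. The endpoints of $I_j$ map to an angle nearly opposite to $I_j$. So only the fixed angle stays in $I_j$ forever, and each fixed ray lands alone.

All critical points thus have the same preperiod, and none is in $P$. It follows that each point of $P$ has a single ray. So the critical values are distinct and non-real, and $J$ has at least three endpoints. The map is admissible.

\emph{Hyperbolic maps.}
Apply Lemma~\ref{Lem:Place} with $u_j$ an iterated preimage of $\omega_j$. Then all critical points become periodic. For the free critical point we need a real preimage near the landing point of $R(0)$. Its backward orbit under the increasing branch of $f|_\R$ converges to that point, since all fixed points are repelling.
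\end{proof}

\begin{lemma}[Critical Values at Endpoints]
\label{Lem:Ends}
Arbitrarily close to any admissible map $g_0$ there is an admissible map $g_*$ with a frame, such that the following hold.
\begin{itemize}
\item[(E1)] The active critical values $v_j$ are distinct, and no point $g_*^m(v_j)$ with $m\ge1$ is a critical value. In the real families their orbits avoid $\R$.
\item[(E2)] Each periodic point on these orbits lies in sectors with vertices in $\cB$ and arbitrarily small traces.
\end{itemize}
\end{lemma}
\begin{proof}
In the even real case, let $B$ be a frame for $g_0$. Otherwise, let $B$ for the moment be a cycle of cut points outside $P$, together with its mirror image in the real case.

Since $J$ is not an arc, it has infinitely many branch points. So it is larger than the finite tree spanned by $P$ and, in the real case, by $J\cap\R$. A point of $\cB$ off this tree is the vertex of a sector $X$ whose closure avoids $P$, and avoids $\R$ in the real case. Choose a pullback of $X$ by an even iterate, with closure in $X$. Iterating this inverse branch gives nested sectors whose traces shrink to a periodic point $z$. Only one ray lands at $z$, so $z\notin B$. These nested sectors persist for nearby maps in $\cC$.

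For the active indices, choose distinct points $u_j\in D_j$ that are iterated preimages of $z$, or of $\ovl z$ in the real case, all with the same positive preperiod. For the free index take $u_j=q_j$. Continue these points to nearby maps and apply Lemma~\ref{Lem:Place}; let $g_*$ be the resulting map. Its active critical values are distinct and have equal positive preperiods, and their orbits avoid the critical points and $B$. This gives (E1) and (E2). In the even real case the frame persists, and we are done.

In the other cases, $P$ now consists of at least three endpoints of $J$. So the invariant finite tree spanned by $P$ has a branch point. Precritical points have exactly two rays. Hence the orbit of this branch point consists of branch points of the tree, and it ends at a periodic one. Lemma~\ref{Lem:Cut} with $T=J$ lets us enlarge $B$ to a frame.
\end{proof}

The purpose of (F3) is the following lemma.

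\begin{lemma}[Staying Off the Real Axis]
\label{Lem:OffAxis}
In the even real case, let $f\in\cC$ have only one real critical point. Suppose that a periodic ray is not fixed by $f$, and that its $f$-orbit stays in the upper half plane or stays in the lower one. Then its landing point is not real.
\end{lemma}
\begin{proof}
Otherwise the landing cycle is real. Since the rays do not change half planes, $f'$ is positive along the cycle. The cycle thus lies in the half line on which $f$ increases, so it is a fixed point. Then $f$ preserves the linear order of the finitely many rays that land there from one half plane, so it fixes each of them.
\end{proof}

\section{Trapping All Active Critical Values}
\label{Sec:Traps}

Fix $g_*$ and its frame as in Lemma~\ref{Lem:Ends}. Let $a$, $q_j$, $D_j$ and $\psi_{j,M}$ be the objects of Section~\ref{Sec:Mis} for $g_*$. In this section $j$ runs over the active indices. By (E1), we can take the $D_j$ so small that the sets
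\begin{equation}
\label{Eq:Disks}
g_*^m(\psi_{j,M}(D_j)),\qquad M\ge1,\quad 1\le m\le Ma,
\end{equation}
stay a definite distance away from all critical values.

For each $j$ we choose the following \emph{pattern}, omitting $j$ from the notation. Each choice is possible because preimages are dense and pullbacks shrink.
\begin{enumerate}
\item A sector $X$ with vertex in $\cB$, whose closure avoids $P$ and has trace in $D_j$. It is a pullback of a sector found as in Lemma~\ref{Lem:Ends}.
\item An iterated preimage $b'\in X$ of $b$, and two different sectors $Y,Y'\subset X$ at $b'$. Pulling back the leaves from (F2), we also obtain infinitely many leaves that separate $b'$ from $\partial X$, with vertices tending to $b'$.
\item A pullback $\chi(X)$ of $X$, with closure in $Y$.
\item Sectors $W^0\supset\dots\supset W^d$ in $\chi(Y')$, each containing the closure of the next, whose vertices map to cycles of $B$ with $d+1$ different ray periods. We call them \emph{guards}.
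\item A point $c\in W^d$ that an even iterate maps to $\omega_j$. It is a cut point.
\item A pullback $\eta(X)$ of $X$ by an even iterate, with closure in the sector at $c$ that does not contain $\partial W^d$.
\end{enumerate}
Here $\chi$ and $\eta$ denote the inverse branches. The traces of the sectors $\eta^s(\ovl X)$ shrink to a periodic point $z_j$. It has a single ray, so $z_j\notin B$.

We will use the copies of the pattern under the maps $\psi_{j,M}\circ\eta^s$, for $s\ge0$. Follow their vertices forward from the first iterate on, and follow the copies of $c$ until they reach $\omega_j$. These orbits pass through the sets \eqref{Eq:Disks}, then through finitely many fixed pullbacks of $\ovl X$, and then along the orbits of the original pattern. The latter accumulate only on the orbit of $b'$. So all these points lie in a compact set $\Gamma\subset J$ that is independent of $M$ and $s$ and contains no active critical value.

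By (E2), choose a sector $V_j^0\ni q_j$ with vertex in $\cB$, whose closure has trace in $D_j$. Add $B$ and the orbit of this vertex to $\Gamma$, as well as the closure of the traces of the sets \eqref{Eq:Disks}. Put $V_j=\psi_{j,M_0}(V_j^0)$. This is a sector around $v_j$ whose trace shrinks to $v_j$ as $M_0\to\infty$. We fix $M_0$ so large that the following hold.
\begin{itemize}
\item The $\ovl{V_j}$ are disjoint from each other and from $\Gamma$, and from $\R$ in the real families.
\item The component $S_j$ of $g_*^{-1}(V_j)$ that contains $\omega_j$ has closure disjoint from $P$. It is a strip and maps onto $V_j$ with degree two.
\item The pullback $U_j$ of $S_j$ that contains $c$ has closure in $W^d\setminus\eta(\ovl X)$. The forward images of $\ovl{U_j}$, up to and including $\ovl{S_j}$, avoid all $\ovl{V_i}$.
\end{itemize}
For all large $M$ we have $\psi_{j,M}(\ovl X)\subset V_j$. Then the strips
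\[
U_j^s=\psi_{j,M}(\eta^s(U_j)),\qquad s\ge0,
\]
form traps together with $V_j$. The return times are odd, since an even iterate maps $U_j^s$ onto $S_j$.

Call a point $u\in\cB$ \emph{safe} if $g_*^m(u)\notin\bigcup V_j$ for all $m\ge1$. Rays and leaves at safe points are also called safe. By construction, this includes the rays at $B$, the boundaries of the $V_j$ and of the $U_j^s$, all leaves of the copied patterns, and all their forward images.

Call $g\in\cF$ \emph{confined} if three conditions hold: the rays that land, for $g_*$, on $B$ or at the vertices of the $V_j$ are stable for $g$; the two rays bounding each $V_j$ land together; and each $V_j$ contains a critical value of $g$. These conditions are open. Let $\cO$ be the component of the set of confined maps that contains $g_*$. It does not depend on $M$. It need not be small, because the free critical value is unrestricted.

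\begin{lemma}[Persistence]
\label{Lem:Persist}
Let $g\in\cO$. Then each $V_j$ contains exactly one critical value $v_j(g)$. All safe rays are stable, and two of them land together for $g$ exactly when they do for $g_*$. If $g_*$ maps a sector or strip with safe boundary properly onto a sector or strip, then so does $g$, with the same degree.
\end{lemma}
\begin{proof}
Since $\cO$ is connected, (R1) shows that rays which are stable throughout $\cO$ have a constant landing pattern. In particular the $V_j$ stay disjoint, and in the real families they avoid $\R$. So they account for all critical points, except for one in the even real case, and that one is real by symmetry.

We prove stability by induction on the preperiod. Periodic safe rays are stable by definition. Let $R(\theta)$ be safe and not periodic. Its image $R(\tau\theta)$ is stable on $\cO$, and its closure avoids the $V_j$. In the even real case this closure also avoids $\R$. Indeed, this holds for $g_*$ by Lemma~\ref{Lem:OffAxis}, so the ray never lands together with its mirror image. Now (R2) applies.

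For the last claim, all preimages of the boundary leaves of the image region are safe. So they cut the plane in the same way for $g$ as for $g_*$. The image and the degree of each complementary component can be read off from the angles.
\end{proof}

Every $g\in\cO\cap\cC$ thus has all the traps $(V_j,U_j^s)$.

\begin{lemma}[No Analytic Arc]
\label{Lem:NoArc}
For $g\in\cO\cap\cC$ and for each of these traps, $K$ contains no analytic arc from $y_0$ to $y_1$.
\end{lemma}
\begin{proof}
Suppose there is such an arc. Its final part lies in the copy of $\ovl X$ that contains $U_j^s$. Push this part forward to $\ovl X$. We obtain an analytic arc $\gamma\subset K$ from the vertex of $X$ to a point of $\chi(Y')\subset Y$. Now push forward the final part of $\gamma$ that lies in $\chi(\ovl X)$. This gives an analytic arc $\gamma'\subset K$ from the vertex of $X$ to a point of $Y'$.

Both arcs pass through $b'$. Before reaching it, both pass through the vertices of the infinitely many leaves in item (2). Two analytic arcs with infinitely many common points share a subarc, and a maximal common subarc can end only where one of the two arcs ends. So $\gamma$ and $\gamma'$ agree up to $b'$, and by analytic continuation they agree slightly beyond $b'$. But there $\gamma$ is in $Y$ and $\gamma'$ is in $Y'$, and these sectors are disjoint.
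\end{proof}

Let $Z_s$ be the set of $g\in\cO\cap\cC$ that are locked in the trap $(V_j,U_j^s)$ for every active $j$.

\begin{proposition}[The Traps Protect Each Other]
\label{Prop:Locked}
Each $Z_s$ is a union of path components of $\cC$.
\end{proposition}
\begin{proof}
Let $(g_t)$ be a path in $\cC$ that starts in $Z_s$. By Proposition~\ref{Prop:Escape} and Lemma~\ref{Lem:NoArc}, it stays in $Z_s$ as long as it stays in $\cO$. Suppose that $t_*$ is the first time with $g_{t_*}\notin\cO$. For $t<t_*$, the critical value $v_j$ is behind $\ell_1$, so it lies in the $d+1$ copied guards around $U_j^s$. We show that $g_{t_*}$ is confined. Since it is also in the closure of $\cO$, it then belongs to $\cO$, which is a contradiction.

A rational ray of $g_{t_*}$ can be unstable only if its orbit ends on a cycle that is parabolic or postcritical. Each such cycle is the limit set of a critical orbit, so there are at most $d-1$ of them. By (R3), they account for at most $d-1$ ray periods. Hence for each $j$ at least two of the copied guards have stable boundary at time $t_*$. By (R1), these boundaries are still pairwise disjoint leaves.

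For each $j$, the closure of the inner guard contains a critical value of $g_{t_*}$. So the outer guard, which we call $W_j$, contains one as well. The $W_j$ are disjoint, and in the real families they avoid $\R$. Thus every critical value of $g_{t_*}$ lies in some $W_j$, with one exception in the even real case. In that case there is exactly one real critical point, and Lemma~\ref{Lem:OffAxis} shows that no safe ray lands on $\R$.

Consider a cycle of rays belonging to $B$. These rays lie outside all $W_j$. Suppose that they land on a parabolic cycle. Then some Fatou component with a point of this cycle on its boundary contains a critical value, whose orbit converges to the cycle. It cannot be the free critical value, since the cycle is not real. So the Fatou component lies in some $W_j$. The parabolic point is then the vertex of $W_j$, which contradicts the stability of $\partial W_j$. Hence all rays belonging to $B$ are stable.

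The forward images of the rays at the vertices of the $V_j$ also lie outside all $W_j$. So their closures contain no critical value, and by (R2) and induction these rays are stable. By (R1), the rays bounding $V_j$ land together. Finally, $V_j\supset W_j$ contains a critical value. So $g_{t_*}$ is confined.
\end{proof}

\section{Non-Pathwise Connectivity}
\label{Sec:Main}

\begin{proposition}[Locked Maps Near Any Admissible Map]
\label{Prop:Key}
Arbitrarily close to any admissible map there are admissible maps $g_*$ and $g^\sharp$, with sets $Z_s\subset\cC$ for $s\ge0$, such that the following hold.
\begin{enumerate}
\item Each $Z_s$ is a union of path components and is a neighborhood of $g^\sharp$ in $\cC$.
\item Some neighborhood of $g_*$ is disjoint from $Z_0$.
\item Except in the even real case, there is a closed ball $\cN$ around $g^\sharp$ such that the diameter of $Z_s\cap\cN$ tends to $0$ as $s\to\infty$.
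\end{enumerate}
\end{proposition}
\begin{proof}
Take $g_*$ from Lemma~\ref{Lem:Ends} and carry out the construction of Section~\ref{Sec:Traps}. Choose $s_0$ so that, for each $j$, the trace of $\eta^{s_0}(\ovl X)$ lies in a linearizing disk around $z_j$. Let $\cN_*\subset\cO$ be a small ball around $g_*$ on which this remains true, and on which the continuations $z_j(g)$ and the branches $\psi^g_{j,M}$ are defined.

Apply Lemma~\ref{Lem:Place} with $u_j=z_j$ for the active indices, and with $u_j=q_j$ for the free one. For large $M$ we obtain a map $g^\sharp$ in the interior of $\cN_*$ with $v_j=\psi_{j,M}(z_j)$ for all active $j$. Its postcritical set avoids the critical points and $B$, so the frame persists and $g^\sharp$ is admissible. We fix this $M$ and the corresponding sets $Z_s$.

(1) For $g\in\cN_*$, the point $\psi^g_{j,M}(z_j(g))$ is in $K$ and never maps to $B$, so it lies on no safe leaf. It therefore stays in each of the sectors $\psi_{j,M}(\eta^{s+1}(X))$. This sector is disjoint from $\ovl{U_j^s}$. It is behind the leaf $\ell_1$ of that trap, because for $g_*$ the arc in $J$ from $y_0$ to this sector passes through the copy of $c$ in $U_j^s$. By \eqref{Eq:Locked}, $g^\sharp$ and all nearby maps in $\cC$ belong to $Z_s$. The rest is Proposition~\ref{Prop:Locked}.

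(2) Everything behind $\ell_1$ lies in $\psi_{j,M}(X)$. The closure of this sector does not contain $v_j$ for $g_*$, and hence not for nearby maps.

(3) For $g\in\cN_*\cap\cC$, the trace of $\eta^{s_0}(\ovl X)$ is connected and contains $z_j(g)$. So on this trace, $\eta$ is the contracting local inverse at $z_j(g)$. The traces of $\eta^s(\ovl X)$ therefore shrink to $z_j(g)$, uniformly in $g$. For $g\in Z_s$, the trace of $\eta^s(\ovl X)$ contains $g^{Ma}(v_j(g))$.

Let $\Xi$ be the map of Lemma~\ref{Lem:Trans} at $g^\sharp$. Choose $\cN\subset\cN_*$ so small that $\Xi$ is injective on $\cN$ and that $v_j(g)\in\psi^g_{j,M}(D_j)$ there. All critical points are active, so $\Xi\to0$ uniformly on $Z_s\cap\cN$ as $s\to\infty$. This proves (3).
\end{proof}

\begin{theorem}[Real Connectedness Loci Are Not Path Connected]
\label{Thm:Main}
For every $d\ge3$, the connectedness locus of each of $\cR_d^+$, $\cR_d^-$ and $\cA_d$ contains a Cantor set that meets every path component at most once. Infinitely many path components contain hyperbolic components.
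\end{theorem}
\begin{proof}
By Proposition~\ref{Prop:Key}, every ball centered at an admissible map contains two arbitrarily small disjoint closed balls, again centered at admissible maps, that are not joined by any path in $\cC$. Start with a map from Lemma~\ref{Lem:Exist} and repeat this step. The nested balls define a Cantor set. It lies in $\cC$ because $\cC$ is closed, and no two of its points are joined by a path in $\cC$.

By Lemma~\ref{Lem:Exist}, each of the $2^n$ balls of generation $n$ contains a hyperbolic map in $\cC$. These maps lie in different path components.
\end{proof}

\begin{theorem}[Generic Limits Lie on No Path]
\label{Thm:Generic}
Let $d\ge3$, and let $\cF$ be $\cA_d$, or $\cR_d^\pm$ with $d$ odd. Let $\cM\subset\cC$ be the closure of the set of simple Misiurewicz maps, taking in the real case only those without real critical points. Then $\cM$ is non-empty and has no isolated points. The maps $g\in\cM$ whose path component in $\cC$ is $\{g\}$ include a dense $G_\delta$ subset of $\cM$, and a dense set of postcritically finite maps.
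\end{theorem}
\begin{proof}
The set $\cM$ is the closure of the set of admissible maps. So the first claim follows from Lemma~\ref{Lem:Exist} and Proposition~\ref{Prop:Key}.

For $\delta>0$, let $\mathcal U_\delta$ be the interior, relative to $\cC$, of the union of all path components of diameter less than $\delta$. Let $g^\sharp$ be as in Proposition~\ref{Prop:Key}. For large $s$, the set $Z_s\cap\cN$ lies in a ball of diameter less than $\delta$ that is compactly contained in the interior of $\cN$. A path in $\cC$ that starts in $Z_s\cap\cN$ stays in $Z_s$, so it cannot reach $\partial\cN$. Hence $g^\sharp\in\mathcal U_\delta$.

The $G_\delta$ set $\bigcap_n\mathcal U_{1/n}$ thus contains all the maps $g^\sharp$, which are postcritically finite and dense in $\cM$. Each point of this set is a path component.
\end{proof}

\begin{remark}
For complex polynomials, the closure of the set of Misiurewicz maps is the support of the bifurcation measure and the Shilov boundary of the connectedness locus \cite{DF}. One may regard $\cM$ as its counterpart in our families.
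\end{remark}

\section{Further Results}
\label{Sec:Further}

The following observation is probably known to experts. It shows that for real polynomials, Theorem~\ref{Thm:Main} cannot be explained by disconnectedness.

\begin{proposition}[Real Loci Are Connected]
\label{Prop:Connected}
The connectedness loci of $\cR_d^+$ and $\cR_d^-$ are connected.
\end{proposition}
\begin{proof}
The connectedness locus of monic centered complex polynomials is a compact cellular subset of $\C^{d-1}$; see \cite{BH} for $d=3$ and \cite{La} in general. So it has the \v Cech cohomology of a point. Each real locus is, after a rotation if necessary, the fixed set of an involution of this compact set. By Smith theory \cite[Chapter~III, \S7]{Br}, the fixed set also has the \v Cech cohomology of a point modulo $2$. In particular it is connected.
\end{proof}

\begin{corollary}[Failure of Local Connectivity]
In the setting of Theorem~\ref{Thm:Generic}, every point of $\cM$ is a limit of points at which $\cC$ is not locally connected.
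\end{corollary}
\begin{proof}
A locally connected open subset of $\cC$ is locally path connected, because it is a locally compact metric space. If it met $\cM$, it would contain a point of $\cM$ that is a path component. This point would be isolated, which Theorem~\ref{Thm:Generic} excludes.
\end{proof}

\begin{remark}
We make no claim about path connectivity of the complex connectedness locus. Our argument needs an antiholomorphic return map, which makes the phase $\sigma$ in Proposition~\ref{Prop:Escape} real. A path of complex polynomials is under no such constraint.
\end{remark}

\end{document}
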